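\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\D{{\mathbb D}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\ddbar}{i\del\delbar}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\id}{\operatorname{id}}

\title{On the spectrum of complete K\"ahler metrics on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Gromov, the Hodge Laplacian of a complete K\"ahler manifold $(X,\omega)$ of complex dimension $n$ is invertible in every degree $k\neq n$ when $\omega$ is $d$-bounded. There is no $d$-bounded K\"ahler form on $\C^n$. We prove that nevertheless every Stein manifold has a complete K\"ahler metric for which $\omega^2$ is $d$-bounded and the Laplacian is invertible, with compact inverse, in all degrees $k$ with $|k-n|\geq 2$. In particular $\C^n$, $n\geq 2$, carries a complete K\"ahler metric with positive and discrete spectrum on functions. We also show that this range of degrees is optimal in every dimension.
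\end{abstract}

\maketitle

\section{Introduction}
A spectral gap for the Laplacian of a complete K\"ahler manifold is usually regarded as a sign of hyperbolicity (see the survey \cite{CC}). In complex dimension one this is a theorem. A Riemann surface with a conformal metric whose spectrum does not contain zero has a Green function, and so it carries non constant bounded subharmonic functions. In higher dimension the basic result is due to Donnelly and Fefferman \cite{DF} and to Gromov \cite{G}: if $(X,\omega)$ is complete, $\dim_\C X=n$, and $\omega$ is the differential of a bounded form, then zero is not in the spectrum of the Laplacian on $k$-forms, for any $k\neq n$. Such metrics exist on all hyperconvex manifolds (see \cite{G,Do}, and \cite{CJ} for recent computations of spectra on hyperconvex domains). They do not exist on $\C^n$, as one sees by restricting to a line.

This paper deals with the following problem: \emph{in which degrees can a spectral gap be obtained on an arbitrary Stein manifold, by a suitable choice of a complete K\"ahler metric?} Two weaker properties are known to be attainable. The vanishing theorems of Cao and Xavier \cite{CX}, Jost and Zuo \cite{JZ} and McNeal \cite{Mc} give complete metrics without $L_2$ harmonic forms outside the middle degree. Chen and Xiong \cite{CXi} note that Stein manifolds of dimension at least two have non parabolic K\"ahler metrics. The flat metric on $\C^n$, $n\geq2$, has both properties, and it has no gap in any degree. As far as we know, the problem was open even for functions on $\C^2$.

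We give a complete answer. Every Stein manifold of dimension $n\geq2$ has a complete K\"ahler metric such that $\omega^2=d\eta$, with $|\eta|\to0$ at infinity. Its Laplacian has discrete spectrum, not containing zero, in all degrees $k$ with $|k-n|\geq2$ (Theorem \ref{main}). Hence the one dimensional relation between the spectrum and function theory breaks down on $\C^2$ already. On the other hand, no complete K\"ahler metric on the product of $\C$ with a polydisc has a gap in all degrees $k\neq n$ (Theorem \ref{sharp}), so that the range cannot be enlarged.

The main step is to show that every Stein manifold is hyperconvex up to an error which involves only one holomorphic function $f$ (Theorem \ref{potential}). This error is a multiple of $i\,df\wedge d\overline f$, a form whose square is zero. We obtain $f$ from a Fatou--Bieberbach domain, built by the push-out method of Dixon and Esterle \cite{DE} with the shears used by Stens{\o}nes \cite{S} and Globevnik \cite{Gl}. Fatou--Bieberbach domains with bounded slices appear in Rosay and Rudin \cite{RR}.

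Metrics with a $d$-bounded power have been studied by Marouani and Popovici \cite{MP}. They show that if $\omega^{n-1}$ is $d$-bounded on the universal cover of a compact manifold, then there are no non degenerate holomorphic maps from $\C^{n-1}$ of subexponential growth. Growth conditions also enter the higher dimensional versions of Ahlfors' lemma \cite{dT,BS}. Our metrics show that, for complete K\"ahler targets, $d$-boundedness of $\omega^p$ with $p\geq2$ does not by itself exclude such maps from $\C^p$.

Section 2 collects the notation and the analytic tools. In Section 3 we construct the function $f$, and in Section 4 we prove the two results on the spectrum.

Our metrics have zero in the spectrum in degree $n$, and on $\C^n$ also in degrees $n\pm1$ (Proposition \ref{middle}). We do not know whether this is unavoidable on $\C^n$.

\medskip
\noindent{\bf Question.} {\em Does zero lie in the spectrum of the Laplacian on $n$-forms for every complete K\"ahler metric on $\C^n$?}

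\medskip
\noindent This is a K\"ahler version of Lott's zero-in-the-spectrum question \cite{L}, which has a negative answer for general Riemannian manifolds by Farber and Weinberger \cite{FW}.

\section{Preliminaries}
Let $(X,\omega)$ be a connected complete K\"ahler manifold of complex dimension $n$. We write $|\cdot|$ for the pointwise norm of a form and $\|\cdot\|$ for its $L_2$-norm. A form is {\em $d$-bounded} if it is the differential of a form with bounded pointwise norm. We denote by $\Delta_k$ the self-adjoint Hodge Laplacian on $L_2$ forms of degree $k$, by $\mathcal H^k_2$ its kernel, and by
$$
Q(\alpha)=\|d\alpha\|^2+\|d^*\alpha\|^2
$$
its quadratic form. By completeness, smooth compactly supported forms are dense in the domain of $Q$. The Hodge star conjugates $\Delta_k$ to $\Delta_{2n-k}$. The Laplacian preserves the bidegree, commutes with $L=\omega\wedge\cdot$ and with its adjoint $\Lambda$, and equals $2\Box$, where $\Box=\delbar\,\delbar^*+\delbar^*\delbar$.

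The next lemma is Gromov's argument \cite{G}, applied to $\omega^2$ in place of $\omega$.

\begin{lemma}\label{estimate}
Suppose that $\omega^2=d\eta$, where $\eta$ is smooth and $|\eta|\to0$ at infinity. If $|k-n|\geq2$, then $\Delta_k$ is invertible and its inverse is compact.
\end{lemma}

\begin{proof}
We may assume $k\leq n-2$. Let $\alpha$ be a smooth compactly supported $k$-form and put $\beta=\omega^2\wedge\alpha$. On $k$-forms the endomorphism $\Lambda^2L^2$ has constant positive eigenvalues and commutes with the Laplacian. Hence, with constants depending only on $n$,
$$
C^{-1}|\alpha|\leq|\beta|\leq C|\alpha|,\qquad Q(\beta)\leq CQ(\alpha).
$$
Since $\beta=d(\eta\wedge\alpha)+\eta\wedge d\alpha$, we have
$\|\beta\|^2=\langle\eta\wedge\alpha,d^*\beta\rangle+\langle\eta\wedge d\alpha,\beta\rangle$, and so
\begin{equation}\label{basic}
\|\alpha\|^2\leq C\,\big\||\eta|\,\alpha\big\|\;Q(\alpha)^{1/2}.
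\end{equation}
This extends by density to the domain of $Q$. As $|\eta|$ is bounded, $\Delta_k$ is invertible.

Now let $\alpha_j\to0$ weakly in the domain of $Q$. By the G{\aa}rding inequality and Rellich's lemma, $\alpha_j\to0$ in $L_2$ on every compact set. Since $|\eta|\to0$ at infinity, $\||\eta|\alpha_j\|\to0$, and \eqref{basic} gives $\|\alpha_j\|\to0$. Thus the domain of $Q$ embeds compactly in $L_2$.
\end{proof}

For the degrees $n\pm1$ we use the following result (see \cite{CX,JZ}).

\begin{theorem}\label{linear}
If $\omega=d\lambda$ with $|\lambda(x)|\leq C(1+\operatorname{dist}(x,x_0))$, then $\mathcal H^k_2=\{0\}$ for all $k\neq n$.
\end{theorem}

We abbreviate plurisubharmonic to {\em psh}. A continuous function $u$ is {\em strictly psh} near a point if $u-\varepsilon|z|^2$ is psh near that point, for local coordinates $z$ and some $\varepsilon>0$. For a smooth real function $u$ we set
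$$
[u]=i\,\del u\wedge\delbar u .
$$
Note that $[u+v]\leq2[u]+2[v]$. We will need Richberg's approximation theorem \cite{R} in the following form (see \cite[Lemma 2.15]{De1}).

\begin{theorem}\label{richberg}
Let $u$ be a continuous function on a complex manifold with $\ddbar u\geq\theta$, where $\theta$ is a continuous real $(1,1)$-form. Let $\gamma$ be a Hermitian metric and $\mu$ a positive continuous function. Then there is a smooth function $\widetilde u$ with $u\leq\widetilde u\leq u+\mu$ and $\ddbar\widetilde u\geq\theta-\mu\gamma$.
\end{theorem}

\section{Hyperconvexity and Fatou--Bieberbach domains}
A Stein manifold is hyperconvex if it has a negative psh function tending to zero at infinity. The goal of this section is the following substitute, which holds without any assumption.

\begin{theorem}\label{potential}
On every Stein manifold $X$ there are a holomorphic function $f$ and a smooth function $h:X\to[-1,0)$ such that:
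\begin{itemize}
\item[i)] $h(x_j)\to0$ whenever $x_j$ leaves every compact set and $f(x_j)$ stays bounded;
\item[ii)] $\ddbar h>8h\;\ddbar\log(1+|f|^2)$.
\end{itemize}
\end{theorem}

We first work over relatively compact subsets of the target. The definition below is a variant of the locally hyperconvex morphisms of V\^aj\^aitu \cite{V}. The gluing by maxima used in this section is standard in that context (see also \cite{KR}).

\begin{definition}\label{hyp}
A holomorphic map $F:X\to Y$ of complex manifolds is {\em hyperconvex} if the following hold for every open set $U\Subset Y$.
\begin{itemize}
\item[(H1)] For every $x\in F^{-1}(U)$ there is a bounded continuous psh function on $F^{-1}(U)$ which is strictly psh near $x$.
\item[(H2)] For every compact $K\subset X$ and every $\varepsilon>0$ there are a continuous psh function $u:F^{-1}(U)\to[-1,0]$ and a compact $K'\subset X$ such that $u=-1$ on $F^{-1}(U)\cap K$ and $u\geq-\varepsilon$ on $F^{-1}(U)\setminus K'$.
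\end{itemize}
\end{definition}

\begin{lemma}\label{stability}
Let $F:X\to Y$ and $G:Y\to Z$ be hyperconvex. Then so are the restriction of $F$ to a closed complex submanifold, the product $F\times\id:X\times\C^m\to Y\times\C^m$, and the composition $G\circ F$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second it is enough to consider sets $U\times B$, where $B\subset\C^m$ is a ball. One adds $|\zeta|^2$, $\zeta\in\C^m$, to the functions in (H1), and replaces $K'$ by $K'\times\overline B$ in (H2).

For the composition, fix $U\Subset Z$ and put $V=G^{-1}(U)$.

(H1) Let $x\in F^{-1}(V)$ and $y=F(x)$. Take a bounded continuous psh function $b$ on $V$ which is strictly psh on a neighborhood $W\Subset V$ of $y$. Take a smooth $\beta\geq0$ with compact support in $W$ and $\beta(y)=1$, and $\delta>0$ so small that $b+2\delta\beta$ is psh. Let $c:F^{-1}(W)\to[-1,0]$ be continuous, psh, and strictly psh near $x$. The function
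$$
\max\{\,b\circ F,\ (b+2\delta\beta)\circ F+\delta c\,\}
$$
equals $b\circ F$ where $\beta\circ F=0$, so it extends by $b\circ F$ to a bounded continuous psh function on $F^{-1}(V)$. Near $x$ it equals the second entry, which is strictly psh there.

(H2) Let $K\subset X$ be compact and $\varepsilon>0$. By (H2) for $G$ there are a continuous psh function $v:V\to[-1,0]$ and a compact $M\subset Y$ with $v=-1$ on $V\cap F(K)$ and $v\geq-\varepsilon$ on $V\setminus M$. Choose an open set $W$ with $M\subset W\Subset Y$, and let $u$ and $K'$ be given by (H2) for $F$, $W$, $K$ and $\varepsilon$. Define
$$
\widetilde u=\max\{v\circ F,\ u-\varepsilon\}\ \text{ on }F^{-1}(V\cap W),\qquad
\widetilde u=v\circ F\ \text{ on }F^{-1}(V\setminus M).
$$
The two formulas agree on the overlap, because $v\circ F\geq-\varepsilon\geq u-\varepsilon$ there. So $\widetilde u:F^{-1}(V)\to[-1,0]$ is continuous and psh. It equals $-1$ at the points of $K$ and is at least $-2\varepsilon$ outside $K'$.
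\end{proof}

\begin{prop}\label{FB}
There is a hyperconvex map $\C^2\to\C$.
\end{prop}

\begin{proof}
Let $(w,z)$ be the coordinates of $\C^2$. We use the maximum norm, and $D(s)$ denotes the closed bidisc of radius $s$. We will construct a domain $\Omega\subset\C^2$, biholomorphic to $\C^2$, such that $w:\Omega\to\C$ is hyperconvex.

Put $p_0=w$, $p_1=z$ and $s_1=1$. Suppose that the polynomials $p_0,\dots,p_k$ and the numbers $s_1,\dots,s_k$ have been chosen. First choose $s_{k+1}$ such that
\begin{equation}\label{radius}
s_{k+1}\geq s_k+2,\qquad |p_k|\leq s_{k+1}\ \text{ on }D(k+1).
\end{equation}
Then choose an integer $m_k$ so large that $q_k(\zeta)=\big(\zeta/(s_k+1)\big)^{m_k}$ satisfies
\begin{equation}\label{shear}
|q_k(\zeta)|\leq2^{-k}\ \text{ if }|\zeta|\leq s_k,\qquad
|q_k(\zeta)|\geq2|\zeta|+s_{k+1}\ \text{ if }|\zeta|\geq s_k+2,
\end{equation}
and set
$$
p_{k+1}=p_{k-1}+q_k(p_k).
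$$
Let $\Psi_k=(p_{k-1},p_k)$ for $k$ odd and $\Psi_k=(p_k,p_{k-1})$ for $k$ even. Then $\Psi_1=\id$, and $\Psi_{k+1}$ is the composition of $\Psi_k$ with a shear. So every $\Psi_k$ is an automorphism of $\C^2$, and the sets
$$
P_k=\Psi_k^{-1}(D(s_k))=\{|p_{k-1}|\leq s_k,\ |p_k|\leq s_k\}
$$
are compact. By \eqref{shear} we have $|\Psi_{k+1}-\Psi_k|\leq2^{-k}$ on $P_k$, whence
\begin{equation}\label{nested}
P_k\subset\Psi_{k+1}^{-1}(D(s_{k+1}-1)).
\end{equation}
Therefore $\Omega=\bigcup_kP_k$ is open, and $\Psi_k$ converges locally uniformly on $\Omega$ to a holomorphic map $\Psi$, with $|\Psi-\Psi_k|\leq2^{1-k}$ on $P_k$.

For $k\geq2$ the map $\Psi\circ\Psi_k^{-1}-\id$ is bounded by $\frac12$ on $D(s_k)$. By the Cauchy estimates it is $\frac12$-Lipschitz on $D(s_k-1)$. Hence $\Psi\circ\Psi_k^{-1}$ is injective on $D(s_k-1)$, and by the contraction principle the image of this bidisc contains $D(s_k-2)$. In view of \eqref{nested}, $\Psi:\Omega\to\C^2$ is bijective, and so it is a biholomorphism.

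Next consider the sets
$$
E_k=\big\{\,|p_k|\geq\max\{s_k+2,\ |p_{k-1}|\}\,\big\}.
$$
On $E_k$, \eqref{shear} gives $|p_{k+1}|\geq|p_k|+s_{k+1}$, so that $E_k\subset E_{k+1}$. Both sequences $E_k$ and $P_k$ are increasing, and $E_k\cap P_k=\emptyset$. It follows that
\begin{equation}\label{escape}
\Omega\cap E_k=\emptyset\quad\text{for all }k\geq1.
\end{equation}

Fix $R\geq3$ and put $\Omega_R=\Omega\cap\{|w|<R\}$. By \eqref{escape} with $k=1$ we have $\Omega_R\subset D(R)$, so the function $|w|^2+|z|^2$ gives (H1). Let $k\geq R$. Then $|p_{k-1}|\leq s_k$ on $\Omega_R$ by \eqref{radius}. Using \eqref{escape} and the definition of $P_k$ we obtain
$$
|p_k|<s_k+2\ \text{ on }\Omega_R,\qquad |p_k|>s_k\ \text{ on }\Omega_R\setminus P_k .
$$
Thus the psh function
$$
u_k=\max\Big\{-1,\ \frac{2|p_k|}{s_k+2}-2\Big\}
$$
maps $\Omega_R$ to $[-1,0]$ and is at least $-4/(s_k+2)$ on $\Omega_R\setminus P_k$. On a compact set $K\subset\Omega$ the $p_k$ are uniformly bounded, because $\Psi_k$ converges uniformly there. As $s_k\to\infty$, we get $u_k=-1$ on $K$ for large $k$. This proves (H2).
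\end{proof}

\begin{proof}[Proof of Theorem \ref{potential}]
Embed $X$ as a closed submanifold of some $\C^N$. Proposition \ref{FB} and Lemma \ref{stability} give hyperconvex maps
$$
\C^N\longrightarrow\C^{N-1}\longrightarrow\cdots\longrightarrow\C,
$$
and the restriction $f:X\to\C$ of their composition is hyperconvex. Put
$$
\ell=\log(1+|f|^2),\qquad\sigma=\ddbar\ell\geq0,\qquad X_a=\{\ell<a\}.
$$
Each $X_a$, $a>0$, is the preimage of a disc under $f$.

\smallskip
\noindent{\em Step 1. There is a continuous function $h_0:X\to[-1,-\frac12]$ such that $h_0+\frac12\ell$ is strictly psh.}

Given $x\in X$, choose $\delta>0$ with $\delta(1+\ell(x))<\frac12$. By (H1) there is a continuous psh function $b:X_{1/\delta}\to[-1,0]$ which is strictly psh near $x$. The function
$$
b_x=\max\big\{-1,\ -\tfrac12+\delta(b-\ell)\big\}
$$
equals $-1$ where $\delta\ell\geq\frac12$, so it extends by $-1$ to $X$. Near $x$ it equals the second entry. Since $\delta<\frac12$, the function $b_x+\frac12\ell$ is psh on $X$ and strictly psh on a neighborhood of $x$. Choose points $x_1,x_2,\dots$ such that these neighborhoods cover $X$, and set $h_0=\sum_{i\geq1}2^{-i}b_{x_i}$.

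\smallskip
\noindent{\em Step 2. There are a continuous function $g:X\to[-1,0)$ with property i) and a Hermitian metric $\gamma$ such that}
\begin{equation}\label{current}
\ddbar g\geq4g\,\sigma+\gamma .
\end{equation}

Let $K_1,K_2,\dots$ be compact sets covering $X$, each contained in the interior of the next. For $j\geq1$ let $u_j:X_{2j}\to[-1,0]$ and $K_j'$ be given by (H2) for $K_j$ and $\varepsilon=1/j$. On $X_{2j}$ define
$$
h_j=u_j+\frac1j\,(h_0-\ell).
$$
Then
\begin{equation}\label{layer}
h_j\leq-\frac1{2j},\qquad h_j+\frac3{2j}\,\ell\ \text{ is strictly psh.}
\end{equation}
We have $h_j<-1\leq h_0$ where $\ell\geq j$, and also on $K_j\cap X_{2j}$. So $\max\{h_0,h_j\}$ extends by $h_0$ to a continuous function on $X$, equal to $h_0$ on $K_j$. Consequently
$$
g=\sup_{j\geq1}\,\max\{h_0,h_j\}
$$
is locally a finite maximum. It is continuous, with values in $[-1,0)$. If $j\geq a$, then $g\geq h_j\geq-(2+a)/j$ on $X_a\setminus K_j'$. This gives property i).

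Fix $x\in X$. Near $x$ the function $g$ is the maximum of the finitely many $h_j$, $j\geq0$, which are defined at $x$ and satisfy $h_j(x)=g(x)$. For each of them $h_j+3|g(x)|\,\ell$ is strictly psh, by \eqref{layer} if $j\geq1$ and by Step 1 if $j=0$. Hence $g+3|g(x)|\,\ell$ is strictly psh near $x$. Since $3|g(x)|\leq4|g|$ near $x$, inequality \eqref{current} holds locally. A partition of unity gives a global $\gamma$.

\smallskip
\noindent{\em Step 3. Smoothing.} Apply Theorem \ref{richberg} to \eqref{current} with $\mu=|g|/2\leq\frac12$. We obtain a smooth function $h$ with $g\leq h\leq g/2$ and
$$
\ddbar h>4g\,\sigma\geq8h\,\sigma .
$$
It satisfies i) and ii).
\end{proof}

\section{Spectral gaps on Stein manifolds}

\begin{theorem}\label{main}
Let $X$ be a connected Stein manifold of dimension $n\geq2$. Then $X$ has a complete K\"ahler metric $\omega$ with the following properties:
\begin{itemize}
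\item[i)] $\omega^2=d\eta$, where $|\eta|\to0$ at infinity;
\item[ii)] if $|k-n|\geq2$, the spectrum of $\Delta_k$ is discrete and does not contain zero;
\item[iii)] $\mathcal H^k_2=\{0\}$ for all $k\neq n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $f$ and $h$ be as in Theorem \ref{potential}, and keep the notation $\ell=\log(1+|f|^2)$, $\sigma=\ddbar\ell$. Set
$$
T=4i\,df\wedge d\overline f,\qquad v=-\log(-h),\qquad\varphi=\tfrac12(v+\ell).
$$
Both $v$ and $\ell$ are non negative, so $\varphi$ is an exhaustion function by Theorem \ref{potential} i). We have $\sigma\leq\frac14T$ and $[\ell]\leq\frac14T$, while Theorem \ref{potential} ii) gives
$$
\ddbar v=\frac{\ddbar h}{-h}+[v]>[v]-8\sigma .
$$
Therefore
$$
2\,\ddbar\varphi>[v]-7\sigma\geq[v]+[\ell]-2T\geq2[\varphi]-2T .
$$
For the exhaustion function $\psi=\log(2+\varphi)$ this yields
$$
\ddbar\psi=\frac{\ddbar\varphi}{2+\varphi}-\frac{[\varphi]}{(2+\varphi)^2}>(1+\varphi)[\psi]-\tfrac12T .
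$$
We define
\begin{equation}\label{metric}
\omega=\ddbar\big(\psi+4|f|^2\big)=\ddbar\psi+T .
\end{equation}
Then $\omega>(1+\varphi)[\psi]+\frac12T$. So $\omega$ is a K\"ahler form, and in this metric
\begin{equation}\label{bounds}
|d\psi|\leq C(1+\varphi)^{-1/2},\qquad|df|\leq C,\qquad|T|\leq C .
\end{equation}
As $\psi$ is an exhaustion function with bounded gradient, $\omega$ is complete.

\smallskip\noindent
i) Let $\lambda=\frac i2(\delbar\psi-\del\psi)$, so that $d\lambda=\omega-T$. Since $T$ is closed and $T\wedge T=0$,
$$
\omega^2=(\omega-T)\wedge(\omega+T)=d\eta,\qquad\eta=\lambda\wedge(\omega+T).
$$
By \eqref{bounds}, $|\eta|\leq C(1+\varphi)^{-1/2}$.

\smallskip\noindent
ii) This follows from i) and Lemma \ref{estimate}.

\smallskip\noindent
iii) The form $\lambda+2i(f\,d\overline f-\overline f\,df)$ is a primitive of $\omega$. By \eqref{bounds} its norm is at most $C(1+|f|)$, and $f$ is Lipschitz. So Theorem \ref{linear} applies.
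\end{proof}

\begin{cor}\label{euclidean}
For $n\geq2$ there is a complete K\"ahler metric on $\C^n$ whose Laplacian on functions has discrete spectrum and positive first eigenvalue. Moreover there is a constant $C$ such that
$$
\Vol_{2p}(D)\leq C\,\Vol_{2p-1}(\del D)
$$
for every relatively compact, smoothly bounded domain $D$ in a complex submanifold of dimension $p\geq2$.
\end{cor}

\begin{proof}
The first claim is the case $k=0$ of Theorem \ref{main}. The second follows from $p!\,\Vol_{2p}(D)=\int_{\del D}\eta\wedge\omega^{p-2}$.
\end{proof}

The remaining three degrees can also be described for these metrics.

\begin{prop}\label{middle}
For the metric \eqref{metric}, zero lies in the spectrum of $\Delta_n$. If $X$ has no non zero $L_2$ holomorphic $n$-form, for instance if $X=\C^n$, then zero also lies in the spectrum of $\Delta_{n-1}$ and of $\Delta_{n+1}$.
\end{prop}

\begin{proof}
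The function $\rho=h+8\ell$ is strictly psh, because $h\geq-1$. Take coordinates $\zeta$ centered at some point and a cut-off function $\chi$ supported in the chart and equal to $1$ near the center. For large $m$ the weight $m\rho+n\chi\log|\zeta|^2$ is strictly psh. We solve $\delbar u=\delbar(\chi\,d\zeta_1\wedge\dots\wedge d\zeta_n)$ in $L_2$ with this weight, by H\"ormander's theorem (see \cite[Chapter VIII]{De2}). The solution vanishes at the center. So $s=\chi\,d\zeta_1\wedge\dots\wedge d\zeta_n-u$ is a non zero holomorphic $n$-form with $\int_X|s|^2e^{-m\rho}<\infty$.

Hence $V(R)=\int_{\{|f|<R\}}|s|^2$ grows at most polynomially, and there is a sequence $R\to\infty$ along which $V(2R)\leq CV(R)$. Let $s_R=\kappa(|f|/R)\,s$, where $\kappa$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By \eqref{bounds}, along this sequence
$$
\|\delbar s_R\|^2\leq CR^{-2}V(2R)\leq CR^{-2}\|s_R\|^2 .
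$$
So zero is in the spectrum of $\Box=\delbar^*\delbar$ on $(n,0)$-forms. If it is not an eigenvalue, it is a limit of non zero points of this spectrum. These points also belong to the spectrum of $\Box$ on $(n,1)$-forms. This proves the claim for $\Delta_{n+1}$, and the Hodge star gives it for $\Delta_{n-1}$.
\end{proof}

Finally we show that no other choice of metric can extend Theorem \ref{main} ii) to the degrees $n\pm1$ on all Stein manifolds. Let $\D$ be the unit disc.

\begin{theorem}\label{sharp}
For every complete K\"ahler metric on $X=\C\times\D^{n-1}$ there is a degree $k>n$ such that zero lies in the spectrum of $\Delta_k$. In particular, if $\Delta_k$ is invertible for $|k-n|\geq2$, then zero lies in the spectrum of $\Delta_{n-1}$ and of $\Delta_{n+1}$.
\end{theorem}

\begin{proof}
Let $(w,z_1,\dots,z_m)$ be the coordinates, where $m=n-1$. We identify $(0,q)$-forms with $(n,q)$-forms through $u\mapsto u\wedge dw\wedge dz_1\wedge\dots\wedge dz_m$, and we denote by $\mathcal L^q$ the resulting Hilbert space of $L_2$ forms. The $L_2$-norm of an $(n,0)$-form does not depend on the metric, so $\mathcal L^0$ is the $L_2$ space of Lebesgue measure.

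Suppose that $\Delta_k$ is invertible for all $k>n$. Then for $q\geq1$ the operator $G=\delbar^*\Box^{-1}:\mathcal L^q\to\mathcal L^{q-1}$ is bounded, and $\delbar Gu=u$ whenever $\delbar u=0$. We will use $G$ to solve the $\delbar$-equation along the lines $z=\text{const}$. The tool is a Koszul complex, with cut-off forms as in Andersson \cite{A}.

Adjoin anticommuting symbols $e_1,\dots,e_m$ to the algebra of $(0,\bullet)$-forms, with $\delbar e_i=0$. We write these symbols on the right, and let $G$ act on the coefficients. For $c\in\C^m$ with all $|c_i|<\frac12$, let $\delta$ be the antiderivation which vanishes on forms and satisfies $\delta e_i=z_i-c_i$. Then $\delta^2=0$ and $\delta\delbar=-\delbar\delta$. Since the $z_i$ are bounded, $\delta$ is bounded for the $L_2$-norms.

Choose $\beta\in\mathcal C_c^\infty(\C)$ with non zero integral, and $\chi\in\mathcal C_c^\infty(\D)$ equal to $1$ on $\{|\zeta|\leq\frac12\}$. Put $\chi_i=\chi(z_i)$ and
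$$
A=\beta(w)\,d\overline w\wedge\bigwedge_{i=1}^m\Big(\chi_i+\frac{e_i\wedge\delbar\chi_i}{z_i-c_i}\Big).
$$
This form is smooth, compactly supported and holomorphic in $c$. Each factor is annihilated by the antiderivation $\delbar-\delta$, hence so is $A$. Write $A=A_0+\dots+A_m$, where $A_j$ has degree $j$ in the $e_i$ and has $(0,j+1)$-forms as coefficients. With $A_{m+1}=0$, we get
$$
\delbar A_j=\delta A_{j+1},\qquad0\leq j\leq m .
$$
Set $B_{m+1}=B_{m+2}=0$ and define by descending induction
$$
B_j=G(A_j+\delta B_{j+1}),\qquad j=m,\dots,0 .
$$
We claim that $\delbar B_j=A_j+\delta B_{j+1}$. This is trivial for $j=m+1$. If it holds for $j+1$, then
$$
\delbar(A_j+\delta B_{j+1})=\delta A_{j+1}-\delta(A_{j+1}+\delta B_{j+2})=0,
$$
so it holds for $j$. All the $B_j$ depend holomorphically on $c$, with values in $L_2$.

Take the coefficient of $d\overline w$ in $\delbar B_0=A_0+\delta B_1$. On $W=\C\times\{\max_i|z_i|<\frac18\}$ we obtain
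\begin{equation}\label{parameter}
\frac{\del B_0(c)}{\del\overline w}=\beta(w)+\sum_{i=1}^m(z_i-c_i)\,U_i(c)
\end{equation}
in the sense of distributions, where the $U_i(c)$ are locally $L_2$ and holomorphic in $c$. Expand $B_0(c)=\sum_\nu c^\nu S_\nu$ and $U_i(c)=\sum_\nu c^\nu U_{i,\nu}$. By the Cauchy estimates $\|S_\nu\|\leq C4^{|\nu|}$, and a bound of the same form holds for the $U_{i,\nu}$ on each compact set. Hence $S=\sum_\nu z^\nu S_\nu$ converges in $L_2(W)$ for Lebesgue measure, and $\sum_\nu z^\nu U_{i,\nu}$ converges locally in $L_2$ on $W$. Now multiply the coefficient of $c^\nu$ in \eqref{parameter} by $z^\nu$ and sum over $\nu$. Multiplication by $z^\nu$ commutes with $\del/\del\overline w$, and the terms containing the $U_{i,\nu}$ cancel. We are left with
$$
\frac{\del S}{\del\overline w}=\beta(w)\quad\text{on }W,\qquad S\in L_2(W).
$$
Since $\C$ is parabolic, there are $\theta_j\in\mathcal C^\infty_c(\C)$, equal to $1$ on the support of $\beta$, whose Dirichlet integrals tend to zero. Let $\kappa(z)$ be a test function on $\{\max_i|z_i|<\frac18\}$ with integral $1$. Then, for Lebesgue measure,
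$$
\int_\C\beta=-\int_WS\,\frac{\del\theta_j}{\del\overline w}\,\kappa\longrightarrow0,
$$
which contradicts the choice of $\beta$.
\end{proof}

\begin{rem}
The metric of Theorem \ref{main} can be prescribed on a compact set. Let $\rho$ be a smooth strictly psh function on $X$ and let $K$ be compact. Write $\Phi=\psi+4|f|^2$ for the potential in \eqref{metric}, and take $a>\max_K\Phi$. For large $t$ we have $t(\Phi-a)<\rho$ on $K$ and $t(\Phi-a)>\rho$ on $\{\Phi=a+1\}$. A regularized maximum of the two functions on $\{\Phi\leq a+1\}$, extended by $t(\Phi-a)$, is the potential of a K\"ahler form equal to $\ddbar\rho$ near $K$. This form differs from $t\omega$ by the differential of a compactly supported form, so it is complete and satisfies i)--iii). In particular, the metric of Corollary \ref{euclidean} can be taken to be the Euclidean one on any given ball.
\end{rem}

\end{document}
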